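\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title[A short proof of the lower bound for Levin's normal number]
{\bf A short proof of the lower discrepancy bound for Levin's normal number in base 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Levin's binary normal number $\alpha$ the discrepancy of the sequence
$(\{2^n\alpha\})_{n\ge 0}$ satisfies $ND_N=\mathcal{O}((\log N)^2)$. Hofer and
Larcher proved that $ND_N\ge c(\log N)^2$ for infinitely many $N$. We give a short,
self-contained proof of their theorem. It shows in addition that this order is
attained on the fixed interval $[0,\frac13)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{sec:intro}

Normality of $\alpha\in[0,1)$ in base 2 means that each 0-1 word of length $k$ has
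asymptotic frequency $2^{-k}$ in the binary expansion of $\alpha$, for all $k$.
Equivalently, the discrepancy
\[
D_N:=\sup_{0\le a<b\le 1}\Big|\frac1N\,\#\{0\le n<N \mid a\le x_n<b\}-(b-a)\Big|
\]
of the points $x_n:=\{2^n\alpha\}$ tends to $0$.

By a theorem of Schmidt \cite{Schm}, no sequence satisfies $ND_N=o(\log N)$. For
almost all $\alpha$ the maximal order of $ND_N$ is $(N\log\log N)^{1/2}$, see
\cite{Gal}. Levin \cite{Lev} came much closer to Schmidt's bound: he used Pascal's
triangle modulo 2 to define an $\alpha$ with $ND_N=\mathcal{O}((\log N)^2)$. Becher
and Carton \cite{BC} extended this estimate to a family of numbers built from nested
perfect necklaces. Hofer and Larcher \cite{HL} showed that Levin's estimate is sharp
for his number, and in \cite{HL2} they carried their method over to all prime bases.

The purpose of this paper is to give a simpler proof of the theorem of \cite{HL}. We
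obtain it in a stronger form, which involves only the remainder
\[
R(N):=\#\Big\{0\le n<N \;\Big|\; x_n<\frac13\Big\}-\frac N3 .
\]

\begin{theorem}\label{thm}
For Levin's number $\alpha$, defined in Section~\ref{sec:levin}, there are infinitely
many $N$ with
\[
ND_N\ \ge\ |R(N)|\ \ge\ \frac1{12}(\log N)^2 .
\]
\end{theorem}

Three ideas are taken from \cite{HL}: one splits the indices into dyadic ranges whose
lengths $2^w$ have equally spaced exponents; on such a range $w$ consecutive digits
determine the next one; and this next digit is biased because few binomial
coefficients are odd. Two further observations make the proof short.

First, we subtract the counts for two consecutive blocks of Levin's construction. The
digit strings that run from one word of a block into the next then cancel
(Lemma~\ref{lem:cancel}). So we need not study their distribution, and no exceptional
intervals arise. Neither do we need any of Levin's discrepancy estimates.

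Second, the digits of $\frac13=0.0101\ldots$ have vanishing second differences modulo
2. As a result the bias has the same sign for all even $w$ (Lemma~\ref{lem:count}).
This replaces the recursive construction of an interval in \cite{HL,HL2}. Alternating
digits are familiar as the extremal pattern for the van der Corput sequence, see
\cite{BF}.

\section{Levin's normal number $\alpha$ and an auxiliary result}\label{sec:levin}

For integers $k,j,n\ge0$ write $n=\sum_{j\ge0}e_j(n)2^j$ with $e_j(n)\in\{0,1\}$, and
define $p_{k,j},\,d_k(n)\in\{0,1\}$ by
\[
p_{k,j}\equiv\binom{k+j}{j},\qquad d_k(n)\equiv\sum_{j\ge0}p_{k,j}\,e_j(n).
\]
All congruences in this paper are modulo 2. Throughout, $m\ge1$ and $q:=2^m$. We form
the words and blocks
\[
W_m(n):=d_0(n)d_1(n)\ldots d_{q-1}(n),\qquad
\mathcal{A}_m:=W_m(0)W_m(1)\ldots W_m(2^q-1).
\]
Levin's number has the binary expansion
$\alpha=0.\mathcal{A}_1\mathcal{A}_2\mathcal{A}_3\ldots$, in which $\mathcal{A}_m$ is
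preceded by $n_m:=\sum_{i=1}^{m-1}2^i2^{2^i}$ digits.

By Lucas' theorem, the corners $P_m:=(p_{k,j})_{0\le k,j<2^m}$ of the Pascal matrix
$P=(p_{k,j})_{k,j\ge0}$ obey the well-known recursion
\[
P_0=(1),\qquad P_m=\begin{pmatrix}P_{m-1}&P_{m-1}\\ P_{m-1}&0\end{pmatrix}.
\]
Hence $P_m$ is invertible modulo 2 and contains exactly $3^m$ ones, and each of the
first $q$ columns of $P$ has period $q$. In particular,
\begin{equation}\label{eq:period}
d_{k+q}(n)=d_k(n)\qquad\text{for } k\ge0 \text{ and } 0\le n<2^q .
\end{equation}

The following lemma allows us to work with the auxiliary points
\[
y_{n,k}:=0.d_k(n)d_{k+1}(n)d_{k+2}(n)\ldots\ \in[0,1]
\]
instead of the $x_n$. Let $S_m(M)$ be the number of pairs $(n,k)$ with $0\le n<M$,
$0\le k<q$ and $y_{n,k}<\frac13$.

\begin{lemma}\label{lem:cancel}
For $0\le M<2^q$ we have, with an absolute implied constant,
\[
\big[R(n_{m+1}+2qM)-R(n_{m+1})\big]-\big[R(n_m+qM)-R(n_m)\big]
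=S_m(M)-\frac{qM}3+\mathcal{O}(q).
\]
\end{lemma}

\begin{proof}
Write $W$ for $W_m$. By \eqref{eq:period} we have $W_{m+1}(n)=W(n)W(n)$ for $n<2^q$,
so that
\[
\mathcal{A}_m=W(0)W(1)W(2)\ldots,\qquad
\mathcal{A}_{m+1}=W(0)W(0)\,W(1)W(1)\,W(2)W(2)\ldots .
\]
Let $0\le n<M$ and $0\le k<q$, and put $T:=d_k(n)\ldots d_{q-1}(n)$. Then
\begin{align*}
x_{n_{m+1}+2qn+k}&=0.\,T\,W(n)\ldots, & y_{n,k}&=0.\,T\,W(n)\ldots,\\
x_{n_{m+1}+2qn+q+k}&=0.\,T\,W(n+1)\ldots, & x_{n_m+qn+k}&=0.\,T\,W(n+1)\ldots .
\end{align*}
Suppose that neither $W(n)$ nor $W(n+1)$ is one of the two alternating words of length
$q$. Then the displayed digits already deviate from those of $\frac13=0.0101\ldots$,
so the two numbers in each line lie on the same side of $\frac13$. Since $P_m$ is
invertible, the words $W(0),\ldots,W(M)$ are distinct, and we have excluded at most
four values of $n$.

Thus, as $(n,k)$ varies, the left and the right column contain equally many points
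below $\frac13$, up to an error $\mathcal{O}(q)$. For the left column this number is
$R(n_{m+1}+2qM)-R(n_{m+1})+\frac23qM$. For the right column it is
$S_m(M)+R(n_m+qM)-R(n_m)+\frac13qM$.
\end{proof}

\section{Two properties of the Pascal matrix $P$}\label{sec:pascal}

We have $p_{k,0}=1$, and Pascal's rule says that
\begin{equation}\label{eq:pascal}
p_{k,j}+p_{k+1,j}\equiv p_{k+1,j-1}\qquad\text{for } j\ge1 .
\end{equation}
Multiplying by $e_j(n)$ and summing over $j$, we get
\begin{equation}\label{eq:diff}
d_k(n)+d_{k+1}(n)\equiv d_{k+1}(\lfloor n/2\rfloor).
\end{equation}

The first step in the next proof is the regularity statement of
\cite[Lemma~4]{Lev}. We reprove it by taking differences, as in \cite[Lemma~4]{BC}.

\begin{lemma}\label{lem:count}
Let $k,B,w\ge0$ be integers with $w$ even. Then
\[
\#\Big\{B2^w\le n<(B+1)2^w \;\Big|\; y_{n,k}<\frac13\Big\}
\ \le\ \frac{2^w-1}{3}+1-d_{k+w}(B).
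\]
\end{lemma}

\begin{proof}
We first show, by induction on $w$ and without the parity assumption, that the $2^w$
integers $n$ in this range give distinct words $d_k(n)\ldots d_{k+w-1}(n)$. This is
trivial for $w=0$. For $w\ge1$, the word determines the $w-1$ digits
$d_{k+1}(\lfloor n/2\rfloor),\ldots,d_{k+w-1}(\lfloor n/2\rfloor)$ by
\eqref{eq:diff}. Since $B2^{w-1}\le\lfloor n/2\rfloor<(B+1)2^{w-1}$, these determine
$\lfloor n/2\rfloor$ by induction. Finally $d_k(n)$ determines $e_0(n)$, because
$p_{k,0}=1$.

So every word of length $w$ occurs exactly once as the beginning of $y_{n,k}$. For
even $w$, the first $w$ digits $01\ldots01$ of $\frac13$ represent the integer
$(2^w-1)/3$. Hence exactly $(2^w-1)/3$ of the points begin with a lexicographically
smaller word. Only one further point can lie below $\frac13$, namely the one beginning
with $01\ldots01$, and it can do so only if its next digit is $0$, that is, if
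\[
d_k(n)\ldots d_{k+w}(n)=01\ldots010 .
\]
Replace this word by the word of sums modulo 2 of adjacent digits, and do so $w$ times
in all. By \eqref{eq:diff} the left side becomes the single digit
$d_{k+w}(\lfloor n/2^w\rfloor)=d_{k+w}(B)$. The right side becomes $0$: this is clear
for $w=0$, and for $w\ge2$ the first step leaves only ones and the second only zeros.
So the further point can be counted only if $d_{k+w}(B)=0$.
\end{proof}

Thus the count falls short of its fair share $2^w/3$ by at least $\frac13$ whenever
$d_{k+w}(B)=1$. The next lemma provides integers $B$ for which this is the typical
case.

\begin{lemma}\label{lem:digits}
Let $r\ge0$ be even and $B=2^2+2^4+\dots+2^r$, where $B=0$ if $r=0$. Then
$1-d_k(B)=p_{k+2,r}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For $j\ge2$, the rule \eqref{eq:pascal} gives
$p_{k,j}+p_{k+2,j}\equiv p_{k+1,j-1}+p_{k+2,j-1}\equiv p_{k+2,j-2}$. Therefore
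\[
d_k(B)\equiv\sum_{j=2,4,\ldots,r}p_{k,j}
\equiv\sum_{j=2,4,\ldots,r}\big(p_{k+2,j-2}-p_{k+2,j}\big)=1-p_{k+2,r}.\qedhere
\]
\end{proof}

\section{The proof of the Theorem}\label{sec:proof}

Choose $M:=1+2^2+2^4+\dots+2^{q-2}=(2^q-1)/3$. For $w=0,2,\ldots,q-2$ put
$B_w:=2^2+2^4+\dots+2^{q-2-w}$, so that $B_w2^w$ is the sum of those terms of $M$
which exceed $2^w$. The $q/2$ ranges $B_w2^w\le n<(B_w+1)2^w$ therefore partition
$\{0,\ldots,M-1\}$. Lemmas~\ref{lem:count} and~\ref{lem:digits} give
\[
S_m(M)\le\sum_{w=0,2,\ldots,q-2}\ \sum_{k=0}^{q-1}
\Big(\frac{2^w-1}{3}+p_{k+w+2,\,q-2-w}\Big).
\]
Column $q-2-w$ of $P$ has period $q$, so $\sum_{k=0}^{q-1}p_{k+w+2,\,q-2-w}$ is the
number of ones in the corresponding column of $P_m$. Different $w$ give different
columns, and $P_m$ contains $3^m$ ones altogether. Hence
\[
S_m(M)-\frac{qM}{3}\ \le\ -\frac{q^2}{6}+3^m .
\]
Since $q^2=4^m$, the right side is $-(\frac16-o(1))q^2$ as $m\to\infty$. By
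Lemma~\ref{lem:cancel}, at least one of the four numbers
\[
N\in\{\,n_m,\ \ n_m+qM,\ \ n_{m+1},\ \ n_{m+1}+2qM\,\}
\]
satisfies $|R(N)|\ge(\frac1{24}-o(1))q^2$. From $n_{m+1}<2q2^q$ and $2M<2^q$ we get
$N<3q2^q$, and so $\log N\le(\log2+o(1))q$. As $24(\log 2)^2<12$, it follows that
$|R(N)|\ge\frac1{12}(\log N)^2$ once $m$ is large. Because $N\ge n_m\to\infty$, we
obtain infinitely many such $N$. Finally, $ND_N\ge|R(N)|$ by the definition of $D_N$.
\qed

\begin{remark}{\rm
Lemma~\ref{lem:cancel} uses that $\mathcal{A}_m$ and $\mathcal{A}_{m+1}$ come from the
same infinite matrix. For the numbers of \cite{BC} the blocks can be chosen
independently of each other, so the argument does not apply to them as it stands. It
also leaves untouched the question of whether some normal number satisfies
$ND_N=o((\log N)^2)$.}
\end{remark}

\end{document}
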